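# Spin Asymmetries for Large $p_T$ Processes in Polarized $pp$ Collisions beyond Next-to-Leading Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-loop helicity amplitudes, evolved in color space, are used to obtain the partonic double spin asymmetries for prompt photon, hadron and narrow jet production to next-to-next-to-leading logarithmic accuracy at threshold. All subprocesses and scattering angles are covered. The direct photon asymmetry has no threshold logarithms at any order. The jet asymmetries acquire a tower of single logarithms, which is summed in closed form and which lowers them at $90^\circ$. The consequences for choosing between polarized gluon distributions are examined.

## I. INTRODUCTION

The most direct information on the polarized gluon distribution, $\Delta G$, comes from the asymmetries $A_{LL}$ measured at RHIC. These are converted into $\Delta G$ through the asymmetries of the partonic subprocesses, so any correction missing from the latter is passed on to the gluon.

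Gordon and Ramsey [1] compared several gluon models using prompt photons at next-to-leading order (NLO) [2] and jets at leading order. NLO jet cross sections are now standard [3]. Threshold logarithms have also been resummed to next-to-leading logarithmic (NLL) accuracy for polarized photon [4], hadron [5] and jet [6] production. The next-to-next-to-leading order (NNLO) global analysis of ref. [7] relies on a soft gluon approximation for hadrons and jets, and lists better approximations among the improvements needed.

The next logarithmic order, NNLL, has been reached for spin averaged photon [8] and hadron [9] production. Catani, Grazzini and Torre [10] gave an all-order formula for hadrons which allows for polarization, and identified the one-loop amplitude as a necessary input beyond NLL. We know of no published NNLL evaluation of the asymmetries.

In this paper we provide one. We show that the two-loop anomalous dimensions, the one-loop soft matrix and all dependence on the jet radius cancel from the partonic asymmetries at NNLL. The remainder can be calculated analytically, even for jets, where non-global logarithms complicate the cross section itself. At NNLO the result fixes all four plus distributions of the polarized cross sections in terms of the spin averaged ones, whereas refs. [4–6] control three. We work at leading power near partonic threshold and take the published factorization formulas as given.

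## II. INPUT AMPLITUDES

We label a subprocess $1+2\to3+4$, where parton 3 is of the same type as parton 1, and parton 1 is the quark in $qg$ scattering. Either 3 or 4 may be observed. In units with $s=1$,

$$t=(p_1-p_3)^2=-\bar v,\qquad u=(p_1-p_4)^2=-v,\qquad \bar v=1-v .$$

We set $N_c=3$ and $a=\alpha_s(\sqrt s)/4\pi$. With $\hat\sigma,\Delta\hat\sigma=(\hat\sigma_{++}\pm\hat\sigma_{+-})/2$, the partonic asymmetry is

$$\hat A=\frac{\Delta\hat\sigma}{\hat\sigma}=\tanh\theta,\qquad \theta=\frac12\ln\frac{\hat\sigma_{++}}{\hat\sigma_{+-}} .\tag{2.1}$$

It will be enough to treat five channels and their charge conjugates:

$$qg\to q\gamma,\quad qq'\to qq',\quad q\bar q'\to q\bar q',\quad qg\to qg,\quad gg\to gg.\tag{2.2}$$

In each of them, all nonzero tree amplitudes are proportional to a single color vector $c$. Up to parity they are labelled by an invariant $h=s,u$, or $h=s,t,u$ for four gluons. After renormalization and $\overline{\rm MS}$ subtraction of infrared poles at $\mu=\sqrt s$,

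$$|M_h\rangle=m_h\left[\,|c\rangle+a|w_h\rangle+O(a^2)\right].\tag{2.3}$$

Here $|m_h|^2\propto h^2$, or $h^4$ for four gluons, and only $h=s$ has equal initial helicities. All other helicity amplitudes begin at $O(a)$. The Born value of $e^{2\theta}$ is therefore $e^{2\theta_0}=s^2/u^2$, or $s^4/(t^4+u^4)$ for four gluons.

We need only the difference

$$d=w_s-w_u,\qquad\text{or}\qquad d=w_s-\frac{t^4w_t+u^4w_u}{t^4+u^4}\quad(gg\to gg).\tag{2.4}$$

Subtractions and changes of regularization scheme act in the same way on every $w_h$, so they drop out of $d$.

Let $L_s=-i\pi$, $L_t=\ln\bar v$ and $L_u=\ln v$. For two invariants $p,q$, put $r=-p-q$, $\ell=L_p-L_q$ and $B(p,q)=\ell^2+\pi^2$, and define

$$\begin{aligned}
\chi(p,q)&=\frac{pq}{2r^2}B-\frac pr\ell,\\
\psi(p,q)&=-\frac{q(p-r)}{r^2}B+\frac{2p-r}{r}\ell+1,\\
\phi(p,q)&=-\frac{pq}{r^2}\left[1+\frac{p-q}{r}\ell+\left(\frac12-\frac{pq}{r^2}\right)B\right]+\frac{2p}{3r}\ell,\\
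Z(p,q)&=\frac pr\left[\frac{p+2q}{r}B-2\ell\right].
\end{aligned}\tag{2.5}$$

The known one-loop amplitudes [11–13] then give

$$d_{q\gamma}=\left\{\tfrac92(L_u-L_s)-\tfrac16\left[\psi(t,u)-\psi(t,s)\right]\right\}c,\tag{2.6}$$

$$d_{qq'},\ d_{q\bar q'}=-\tfrac32Z(t,u)\,c-\left[Z(t,u)+Z(t,s)\right]\mathbf T_1\!\cdot\!\mathbf T_2\,c,\tag{2.7}$$

$$d_{qg}=sD(t,u)\,e_s-uD(t,s)\,e_u-\frac{3t}{2}\left[\frac usB(t,u)-\frac suB(t,s)\right]o,\tag{2.8}$$

$$d_{gg}=\sum_{r=s,t,u}r\left[(3X_r+N_fY_r)\,e_r+2X_r\,(o_s+o_t+o_u)\right],\tag{2.9}$$

where $D=5p\psi/(3r)-9\chi$ and $\mathbf T_i$ is the color charge of parton $i$. The Appendix defines the color tensors $e$ and $o$ and the gluon and quark loop functions $X_r$ and $Y_r$, and derives these expressions.

## III. COLOR EVOLUTION AT NLL AND NNLL

Let $zs$ be the squared mass recoiling against the observed particle or jet. We take moments $\int_0^1dz\,(1-z)^{N-1}$ at fixed partonic rapidity and write $L=\ln(Ne^{\gamma_E})$. In the expansion

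$$\ln\hat\sigma=Lg_1(aL)+g_2(aL)+a\,g_3(aL)+\dots,$$

the second and third terms are the NLL and NNLL contributions.

Up to terms suppressed by $1/N$, each subprocess factorizes as

$$\hat\sigma_{\lambda_1\lambda_2}(N)=J(N)\sum_{\lambda_3\lambda_4}\langle M_{\lambda_1\dots\lambda_4}|\,U^\dagger SU\,|M_{\lambda_1\dots\lambda_4}\rangle .\tag{3.1}$$

The matrix $S=1+O(\alpha_s)$ describes wide angle soft radiation at the scale $\mu_s=\sqrt s\,e^{-L}$. The matrix $U$ evolves the amplitude from $\sqrt s$ to $\mu_s$, and $J$ collects all factors proportional to the unit color matrix.

Eq. (3.1) is given for photons in ref. [8] and for hadrons in refs. [9,10]. For anti-$k_T$ jets of radius $R\ll1$ it is given in ref. [14], up to power corrections in $R$. In that case the logarithms of $R$ and the non-global logarithms are contained in $J$.

None of $J$, $S$ and $U$ depends on helicity [5,10,13]:

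- Soft radiation, including that from the incoming partons at threshold, couples to Wilson lines, which carry no spin. We use the usual helicity conserving $\overline{\rm MS}$ distributions.
- Each final state collinear factor is a $2\times2$ matrix in helicity. Invariance under rotations about the parton direction makes it diagonal, and parity makes its two entries equal.

Apart from a multiple of the identity, the one-loop evolution equation is [13,15]

$$\frac{d|M\rangle}{d\ln\mu}=-\frac{\alpha_s}{\pi}\,G\,|M\rangle,\qquad G=\sum_{r=s,t,u}L_r\mathbf T_r^2,\tag{3.2}$$

where $\mathbf T_r^2$ is the squared total color charge in channel $r$. Higher-loop terms in this equation and in the running coupling change $U$ by $O(a)$ at fixed $aL$. With $\beta_0=11-2N_f/3$ we thus have

$$K\equiv U^\dagger SU=K_0+O(a),\qquad K_0=e^{\xi G^\dagger}e^{\xi G},\qquad \xi=-\frac{2}{\beta_0}\ln(1-2\beta_0aL).\tag{3.3}$$

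The matrix $K$ is Hermitian, and $K_0$ is positive definite for real $\xi$. Inserting Eq. (2.3) into Eq. (3.1) gives

$$\hat\sigma_{++}=J\,|m_s|^2\langle c|K|c\rangle\left[1+2a\,\frac{{\rm Re}\langle c|K|w_s\rangle}{\langle c|K|c\rangle}+O(a^2)\right].\tag{3.4}$$

The same expression holds for $\hat\sigma_{+-}$, summed over the remaining values of $h$. Amplitudes that vanish at tree level enter only through their squares, which are $O(a^2)$.

The factor $J\langle c|K|c\rangle$ cancels exactly in the ratio of the two cross sections. What remains of $K$ is already multiplied by $a$, so it may be replaced by $K_0$. This gives our main result,

$$\boxed{\;\hat A=\tanh\left[\theta_0+a\,\Phi(v,\xi)+O(a^2)\right],\qquad \Phi=\frac{{\rm Re}\,\langle c|e^{\xi G^\dagger}e^{\xi G}|d\rangle}{\langle c|e^{\xi G^\dagger}e^{\xi G}|c\rangle}\;}\tag{3.5}$$

The error is $O(a^2)$ at fixed $aL$, so every term $a(aL)^k$ is included. The function $\Phi$ is the same for hadrons and jets and does not depend on $R$. The Appendix lists the matrices needed to evaluate it at any angle.

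Expanding $\Phi=\Phi^{(0)}+\xi\,\Phi^{(1)}+\dots$, we find

$$\Phi^{(0)}=\frac{\langle c|{\rm Re}\,d\rangle}{\langle c|c\rangle},\qquad \Phi^{(1)}=\frac{2\,\langle\hat Gc\,|\,{\rm Re}\,d-\Phi^{(0)}c\rangle}{\langle c|c\rangle},\qquad \hat G=\sum_r\ln|r|\,\mathbf T_r^2 .\tag{3.6}$$

The constant $\Phi^{(0)}$ is implicit in the NLO calculations. The dependence on $\xi$ is the new contribution. It is absent from the NLL formula of ref. [5], in which the one-loop correction is an overall factor.

## IV. LARGE $p_T$ PROCESSES AT RHIC

### A. Experimental Parameters

The RHIC measurements at $\sqrt S=200$ and $510$ GeV lie at moderate $x_T=2p_T/\sqrt S$, so threshold results should be used only for the terms beyond NLO. One multiplies the resummed spin averaged cross section by $\hat A$, subtracts the expansion through NLO, and adds the full NLO result [2,3].

For spectra integrated over rapidity, the moments in $x_T^2$ are dominated by $v=1/2$, with corrections of order $1/N$ [16]. We therefore give that case in detail.

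### B. Theoretical Background

#### 1. Prompt Photon Production

The process $qg\to q\gamma$ has only one color structure. Hence $K$ is a number, and it cancels from $\hat A$ at every order. This extends the NLL cancellation found in ref. [4]. We have

$$\Delta\hat\sigma_{q\gamma}(N)=\tanh\left[-\ln v+a\Phi_\gamma(v)+O(a^2)\right]\hat\sigma_{q\gamma}(N),\tag{4.1}$$

where the $O(a^2)$ term is also independent of $N$. From Eq. (2.6),

$$\Phi_\gamma=\frac92\ln v+\frac16\left[(1-\bar v^2)\left(\ln^2\frac{\bar v}{v}+\pi^2\right)+(1+2\bar v)\ln\frac{\bar v}{v}+\frac{\bar v-v}{v^2}\ln^2\bar v+\frac{2\bar v-v}{v}\ln\bar v\right].\tag{4.2}$$

Helicity conservation along the quark line gives $\hat A=-1$ for $q\bar q\to\gamma g$. The process $gg\to g\gamma$ first enters at relative order $a^2$. Together with the spin averaged result of ref. [8], these relations give the polarized direct photon cross section at NNLL. Fragmentation photons are treated like hadrons.

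#### 2. Single Jet Production

Eq. (3.5) covers the four purely partonic channels in Eq. (2.2), and the others follow from helicity conservation. For $q\bar q\to gg$ and $q\bar q\to q'\bar q'$ we have $\hat A=-1$. For $gg\to q\bar q$ the equal helicity amplitudes begin at one loop, so $\hat A=-1+O(a^2)$.

Identical quarks of opposite helicity are distinguishable, and a quark and antiquark of equal helicity cannot annihilate. Using $\Delta\hat\sigma=\hat\sigma-\hat\sigma_{+-}=\hat\sigma_{++}-\hat\sigma$, we obtain to all orders at threshold

$$\begin{aligned}
\Delta\hat\sigma_{qq\to qq}&=\hat\sigma_{qq\to qq}-\left[(1-\hat A)\hat\sigma\right]_{qq'\to qq'}-\left[(1-\hat A)\hat\sigma\right]_{qq'\to q'q},\\
\Delta\hat\sigma_{q\bar q\to q\bar q}&=\left[(1+\hat A)\hat\sigma\right]_{q\bar q'\to q\bar q'}-\hat\sigma_{q\bar q\to q\bar q}.
\end{aligned}\tag{4.3}$$

The two $qq'$ terms correspond to observing $q$ and $q'$ respectively. Every polarized channel is now expressed through spin averaged ones. For hadrons these are known at NNLL [9].

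For the NNLO terms, write $\hat\sigma=\sigma_B\delta(z)+a\hat\sigma^{(1)}+a^2\hat\sigma^{(2)}+\dots$ and $\hat A_0=\tanh\theta_0$. Since $\xi=4aL+\dots$ and the moment of $[1/z]_+$ is $-L$, Eq. (3.5) implies

$$\Delta\hat\sigma^{(2)}=\hat A_0\,\hat\sigma^{(2)}+(1-\hat A_0^2)\left\{\Phi^{(0)}\hat\sigma^{(1)}-4\,\Phi^{(1)}\sigma_B\left[\frac1z\right]_+\right\},\tag{4.4}$$

up to a multiple of $\delta(z)$ and terms integrable at $z=0$. This fixes the coefficients of $[\ln^kz/z]_+$ for $k=0,1,2,3$.

At $v=1/2$ the matrix exponentials can be done explicitly. Because $\sum_r\mathbf T_r^2$ is a number, $G$ reduces to $(\ln2-i\pi)\mathbf T_s^2$ plus a constant, and $K_0\propto4^{\xi\mathbf T_s^2}$. We decompose $c$ and $d$ into $s$-channel representations $I$, with Casimirs $C_I$. Then

$$\Phi(\tfrac12,\xi)=\frac{\sum_Ip_I\,4^{\xi C_I}f_I}{\sum_Ip_I\,4^{\xi C_I}},\qquad p_I=\frac{\langle c_I|c_I\rangle}{\langle c|c\rangle},\qquad f_I=\frac{{\rm Re}\langle c_I|d\rangle}{\langle c_I|c_I\rangle}.\tag{4.5}$$

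The $p_I$ are the Born weights used in ref. [16]. Table I gives the values of the closed forms derived in the Appendix.

**Table I.** Coefficients at $v=1/2$ for $N_f=5$.

| Channel | $C_I$ | $p_I$ | $f_I$ | $\Phi^{(0)}$ | $\Phi^{(1)}$ |
|---|---|---|---|---|---|
| $qg\to q\gamma$ | 4/3 | 1 | −2.001 | −2.001 | 0 |
| $qq'\to qq'$ | 4/3, 10/3 | 2/3, 1/3 | −6.205, −13.552 | −8.654 | −4.527 |
| $q\bar q'\to q\bar q'$ | 0, 3 | 8/9, 1/9 | −1.307, −12.328 | −2.532 | −4.527 |
| $qg\to qg$ | 4/3, 10/3, 16/3 | 25/88, 18/88, 45/88 | 1.757, −2.788, −8.749 | −4.545 | −10.92 |
| $gg\to gg$ | 0, 3, 8 | 1/6, 1/3, 1/2 | 9.672, −0.263, −16.821 | −6.886 | −45.91 |

### C. Significance of Results

We first check the input against the full NLO calculations. Refs. [5] and [16] extract from them the polarized and spin averaged threshold constants $\Delta C^{(1)}$ and $C^{(1)}$, in units of $\alpha_s/\pi$. Eq. (3.5) requires

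$$\Delta C^{(1)}-C^{(1)}=\frac{1-\hat A_0^2}{4\hat A_0}\,\Phi^{(0)} .$$

For $qq'$, $qg$ and $gg$ scattering, our expressions give $-2.3078$, $-1.2119$ and $-0.8744$. The published differences are $17.9311-20.2389$, $14.2048-15.4167$ and $20.3233-21.1977$, in agreement. At Born level, Eq. (4.3) also reproduces the color weights $7/5$ and $-2/5$ of ref. [5] for $qq\to qq$.

The sign of the new terms at $v=1/2$ can be established for all $\xi\ge0$. Let $P_I$ be the weights $p_I4^{\xi C_I}$, normalized to unit sum. Differentiating Eq. (4.5) gives

$$\frac{\partial\Phi}{\partial\xi}=\ln2\sum_{I,I'}P_IP_{I'}(C_I-C_{I'})(f_I-f_{I'}).\tag{4.6}$$

In each of the last four rows of Table I, $f_I$ decreases as $C_I$ increases, so this derivative is negative. These four asymmetries therefore fall monotonically with $N$, and $\Phi$ stays between $\Phi^{(0)}$ and the last $f_I$ in its row. Soft radiation favors the larger color representations, and these have the smaller spin asymmetry at one loop.

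Table II shows the size of the effect for $\alpha_s=0.17$ and $\xi=1/6$, which corresponds to $Ne^{\gamma_E}\approx10$. For $gg\to gg$ the new terms are as large as the whole one-loop correction to $\hat A$.

**Table II.** The asymmetry $\hat A$ at $v=1/2$, from Eqs. (3.5) and (4.5).

| Channel | Born | NLL with one-loop constant ($\xi=0$) | NNLL ($\xi=1/6$) |
|---|---|---|---|
| $qg\to q\gamma$ | 0.600 | 0.582 | 0.582 |
| $qq'\to qq'$ | 0.600 | 0.520 | 0.512 |
| $q\bar q'\to q\bar q'$ | 0.600 | 0.578 | 0.569 |
| $qg\to qg$ | 0.600 | 0.559 | 0.544 |
| $gg\to gg$ | 0.778 | 0.738 | 0.698 |

We can now compare arbitrary gluon models. At a fixed factorization scale, the $x_T^2$ moments of the rapidity integrated spectra are products of partonic moments and moments of the distributions [5]. Let $\rho_i$ be the ratio of the $(N+1)$th moments of the polarized and unpolarized distributions of parton $i$. Let $F$ denote the fraction of the spin averaged moment due to a given channel. For direct photons and for jets, the ratios of the polarized to the spin averaged moments are

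$$\begin{aligned}
A^\gamma_{LL}&=\hat A_{q\gamma}\,\rho_g\sum_{i=q,\bar q}F^\gamma_{ig}\,\rho_i-\sum_qF^\gamma_{q\bar q}\,\rho_q\rho_{\bar q},\\
A^J_{LL}&=k_2\rho_g^2+k_1\rho_g+k_0 ,
\end{aligned}\tag{4.7}$$

where $k_0$ contains only quarks and

$$k_2=F_{gg\to gg}\hat A_{gg}-F_{gg\to q\bar q},\qquad k_1=\hat A_{qg}\sum_{i=q,\bar q}F_{ig}\,\rho_i .$$

Consider two models with the same quark moments and with $\rho_g\ne\rho_g'$. Photons separate them whenever the first sum in Eq. (4.7) is nonzero. Jets fail to do so exactly when $k_2(\rho_g+\rho_g')+k_1=0$. This quadratic ambiguity was noted for pions in ref. [17], and a second, negative gluon solution appears in the fits of ref. [18]. Eq. (3.5) supplies the partonic asymmetries that enter these conditions at NNLL.

At the point shown in Table II, the new terms multiply $\hat A_{qg}$ by $0.973$ and $\hat A_{gg}$ by $0.946\approx0.973^2$. Apart from the small $gg\to q\bar q$ contribution, the gluon terms in $A^J_{LL}$ thus change as though $\Delta G$ were reduced by about 3% at fixed channel fractions. There is no such change in $\hat A_{q\gamma}$.

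## V. DISCUSSION

We have obtained the partonic asymmetries for large $p_T$ photons, hadrons and narrow jets at NNLL, one logarithmic order beyond refs. [4–6]. The photon asymmetry is free of threshold logarithms to all orders, which strengthens the preference for this process expressed in ref. [1]. The jet asymmetries have a calculable single logarithmic correction, which at $90^\circ$ is largest in the gluon channels. Eq. (4.4) puts it in a form suitable for approximate NNLO fits.

These results have three limitations:

1. They do not include terms suppressed by $1/N$, which matter at small $x_T$. They also omit the two-loop constant in $\hat A$, which need not be negligible at moderate $N$.
2. For jets we have determined the ratio $\Delta\hat\sigma/\hat\sigma$ in each channel. The spin averaged cross sections must be supplied separately.
3. We have not convoluted the results with fitted distributions. Table II illustrates the analytic formulas and is not a prediction for a particular data set.

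## APPENDIX: AMPLITUDES AND COLOR MATRICES

Color tensors are built from generators with ${\rm Tr}\,\tau^a\tau^b=\delta^{ab}$. Their scalar products and the action of $\mathbf T_r^2$ follow from the SU(3) Fierz identity.

We write $V_h$ for the ratio of a one-loop ordered amplitude to its tree, in units of $a$, omitting terms independent of $h$. If $p$ and $q$ are the invariants of neighboring partons, the tree is proportional to $1/(pq)$, and hence to $r$. The configuration $h=r$ is the one with alternating helicities.

**Four quarks.** Let $\mathbf 1$ be the tensor with no color exchange in the $t$ channel, and let $c=\mathbf T_1\!\cdot\!\mathbf T_2\,\mathbf 1$. These two are orthogonal, with squared norms 9 and 2, and

$$\mathbf T_1\!\cdot\!\mathbf T_2\,c=\tfrac29\mathbf 1-\kappa c,\qquad \mathbf T_t^2c=3c,\qquad \mathbf T_t^2\mathbf 1=0 .$$

Here $\kappa=1/3$ for $qq'$ and $\kappa=7/6$ for $q\bar q'$. Also $\mathbf T_s^2=8/3+2\,\mathbf T_1\!\cdot\!\mathbf T_2$ and $\sum_r\mathbf T_r^2=16/3$.

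Up to common terms, the amplitudes of ref. [13] are

$$w_s=Z(t,u)\,\mathbf T_1\!\cdot\!\mathbf T_4\,c,\qquad w_u=Z(t,s)\,\mathbf T_1\!\cdot\!\mathbf T_2\,c .$$

Color conservation gives $\mathbf T_1\!\cdot\!\mathbf T_4\,c=-(\tfrac32+\mathbf T_1\!\cdot\!\mathbf T_2)c$, which yields Eq. (2.7). Eq. (3.6) then becomes

$$\Phi^{(0)}={\rm Re}\left[(\kappa-\tfrac32)Z(t,u)+\kappa Z(t,s)\right],\qquad \Phi^{(1)}=\tfrac89\ln v\;{\rm Re}\left[Z(t,u)+Z(t,s)\right].\tag{A1}$$

At $v=1/2$, with $\lambda=\ln2$,

$$f_I=-\frac{9\pi^2}{8}-\left(\frac{C_I}{2}-\frac43\right)\left(\frac{3\pi^2}{4}+2\lambda-3\lambda^2\right).\tag{A2}$$

**Two quarks and two gluons.** Let $e_u$ be the product $\tau^a\tau^b$ that is a pure triplet in the $s$ channel, $e_s$ the opposite product, and $o=\delta^{ab}$. Then $c=se_s+ue_u$. In units of $8/3$,

$$\langle e_r|e_{r'}\rangle=9\delta_{rr'}-1,\qquad \langle e_r|o\rangle=3,\qquad \langle o|o\rangle=9 .$$

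The charges act as

$$\begin{gathered}
\mathbf T_t^2e_r=3e_r-o,\qquad \mathbf T_t^2o=0,\qquad \mathbf T_s^2e_u=\tfrac43e_u,\\
\mathbf T_s^2e_s=\tfrac{13}3e_s+o,\qquad \mathbf T_s^2o=\tfrac{13}3o+e_s-e_u,
\end{gathered}\tag{A3}$$

and $\mathbf T_u^2$ follows from $s\leftrightarrow u$. Up to a multiple of $c$, which drops out of Eq. (3.6), this gives $\hat Gc=3u\ln v\;e_u+(t\ln\bar v+u\ln v)\,o$.

Take $p=t$ and $\{q,r\}=\{s,u\}$. The left and right primitive amplitudes for the ordering $e_r$, and the amplitude $O$ with the gluons on opposite sides of the quark line, satisfy [11,12]

$$V^L_r-V^L_q=\frac{p\psi}{2r}-3\chi,\qquad V^R_r-V^R_q=-\frac{p\psi}{2r},\qquad V^O_r=\frac32L_q .\tag{A4}$$

Closed quark loops do not contribute to these differences.

The coefficient of $e_r$ is $r(3V^L-V^R/3)$, which gives $D$. The coefficient of $o$ is the sum of $V^L+V^R$ over both orderings, with tree weights $r$ and $q$, plus $2pV^O$. For $h=r$ its helicity dependent part is

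$$-3r\chi+3pL_q=-\frac{3pq}{2r}B+3pL_p .$$

The last term is common to both helicities, and Eq. (2.8) follows. (The $\pi^2$ term here differs from the one printed in $W_4$ of ref. [13]. The present form passes the $qg$ check of Section IV C.)

If one gluon is replaced by a photon, the tree weight is $q+r=-p$. The one-loop coefficient is $-3pV^O$, minus one third of the weighted sum of $V^R$ over both orderings. For $h=r$ their ratio is $\tfrac92L_q-\tfrac16\psi(p,q)$, which gives Eq. (2.6).

By Eq. (A3), the components of $y_se_s+y_ue_u+y_oo$ in the representations $\mathbf 3$, $\bar{\mathbf 6}$ and $\mathbf{15}$ are proportional to $8y_u-y_s+3y_o$, $y_s-y_o$ and $y_s+y_o$. Taking ratios of these components for $d$ and $c$ at $v=1/2$, we find

$$\begin{aligned}
f_3&=\frac{\pi^2}{8}-\frac32+\frac{128\lambda}{15}-\frac{81\lambda^2}{10},\\
f_{\bar6}&=-\frac{\pi^2}{8}-\frac56-\frac{3\lambda^2}{2},\qquad f_{15}=-\frac{7\pi^2}{8}-\frac56+\frac{3\lambda^2}{2}.
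\end{aligned}\tag{A5}$$

**Four gluons.** Let $e_r$ be the single trace, plus its reverse, in which the pairs forming channel $r$ are not neighbors. Let $o_r$ be the product of two Kronecker deltas joining those pairs. Then $c=\sum_rre_r$. In units of 8,

$$\langle e_r|e_{r'}\rangle=18\delta_{rr'}-\tfrac83,\qquad \langle o_r|e_{r'}\rangle=\tfrac{16}3-6\delta_{rr'},\qquad \langle o_r|o_{r'}\rangle=1+7\delta_{rr'} .$$

For distinct $p,q,r$,

$$\begin{gathered}
\mathbf T_p^2e_r=3e_r-2o_p,\qquad \mathbf T_r^2e_r=6e_r+2o_p+2o_q,\\
\mathbf T_p^2o_p=0,\qquad \mathbf T_p^2o_q=6o_q+e_p-e_r .
\end{gathered}\tag{A6}$$

These rules respect the SU(3) relation $\sum_re_r=\sum_ro_r$.

For the ordering $e_r$, the gluon loop and each quark loop give [11]

$$\begin{aligned}
(V_p,V_q,V_r)_{\rm gluon}&=\left(\tfrac{11}3L_q,\ \tfrac{11}3L_p,\ \tfrac{11}3L_p-3\chi+\phi\right),\\
(V_p,V_q,V_r)_{\rm quark}&=\left(-\tfrac23L_q,\ -\tfrac23L_p,\ -\tfrac23L_p-\phi\right).
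\end{aligned}\tag{A7}$$

The functions $X_r$ and $Y_r$ are the combination $V_s-(t^4V_t+u^4V_u)/(t^4+u^4)$ formed from the first and second line respectively. The two loops carry the color factors $3e_r+2(o_s+o_t+o_u)$ and $N_fe_r$, which gives Eq. (2.9).

With $W_r={\rm Re}(3X_r+N_fY_r)$ and $\Sigma=s^2+t^2+u^2$, Eq. (3.6) becomes

$$\begin{aligned}
\Phi^{(0)}&=\frac1\Sigma\sum_rr^2W_r,\\
\Phi^{(1)}&=\frac2\Sigma\left[3\sum_rr^2\ln|r|\,(W_r-\Phi^{(0)})+\Big(\sum_rr\ln|r|\Big)\sum_rr\,{\rm Re}\left(12X_r+\tfrac23N_fY_r\right)\right].
\end{aligned}\tag{A8}$$

At $v=1/2$ the real parts are

$$\begin{aligned}
X_s&=-\frac{7\pi^2}{16}-\frac14,& X_t=X_u&=-1+3\lambda-4\lambda^2,\\
Y_s&=\frac{\pi^2}{16}+\frac14,& Y_t=Y_u&=1-3\lambda+\frac52\lambda^2 .
\end{aligned}$$

On the representations $(\mathbf 1,\mathbf 8_S,\mathbf{27})$, the tensors $e_s$, $e_t+e_u$ and $\sum_ro_r$ have eigenvalues $(-\tfrac23,-\tfrac43,2)$, $(\tfrac{32}3,\tfrac{10}3,0)$ and $(10,2,2)$. Thus $c$ has eigenvalues $(-6,-3,2)$, and

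$$\begin{aligned}
f_1&=-3X_s+6X_u+\tfrac19N_f(Y_s+8Y_u),\\
f_8&=3X_u+\tfrac19N_f(4Y_s+5Y_u),\\
f_{27}&=5X_s-2X_u+N_fY_s .
\end{aligned}\tag{A9}$$

Eqs. (A8) and (4.5) both give $\Phi^{(1)}=-45.91$ for $N_f=5$, which checks the color algebra.
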